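\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\Lip}{\mathrm{Lip}}

\title[The flammability limit at Lewis number less than one]
{The flammability limit of the thermal-diffusional model at Lewis number less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider steadily propagating flames in the three-dimensional thermal-diffusional model with Arrhenius kinetics, volumetric heat loss and any fixed Lewis number $\Le<1$. First, we prove that their temperature never exceeds $1/\Le$, which bounds the heat loss they can sustain. Second, for large Zeldovich number $\beta$, we construct flames that attain this bound to exponential order, in every circular tube and in the whole space. This determines the exponential order of the flammability limit, which exceeds the planar limit by a factor exponentially large in $\beta$. The flames are slightly pear-shaped flame balls, propelled by their own asymmetry.
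\end{abstract}

\maketitle

\section{Introduction}

A premixed flame cannot propagate if it loses heat too quickly. The classical theory of Zeldovich and Spalding \cite{Sp,ZBLM} identifies the flammability limit with the largest heat loss at which a planar flame exists. This fails badly when the deficient reactant is light. For lean hydrogen mixtures, planar flames require about ten percent of hydrogen, more than twice the observed limit \cite{FSLW}. The discrepancy is attributed to the diffusive-thermal mechanism that also produces cellular flames \cite{S77}.

The simplest model containing this mechanism consists of one equation for the temperature $\Theta$ and one for the concentration $Y$ of the deficient reactant. In the units of \cite{BHLS}, with a heat loss of intensity $h\ge0$, a wave moving with speed $c$ towards $x_1=-\infty$ solves
\begin{align}
c\,\partial_1\Theta&=\Delta\Theta+\Omega-h\Theta,\label{I1}\\
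c\,\partial_1Y&=\Le^{-1}\Delta Y-\Omega,\label{I2}\\
\Omega&=\frac{\beta^2}{2\Le}\,Y\chi(\Theta)e^{\beta g(\Theta)},\qquad
g(\Theta)=\frac{\Theta-1}{\sigma+(1-\sigma)\Theta}.\label{I3}
\end{align}
Here $\beta$ is the Zeldovich number, $\Le$ is the Lewis number, and $\sigma\in(0,1)$ is the ratio of the fresh gas temperature to the adiabatic one. The smooth function $\chi:\R\to[0,1]$ is the usual cut-off at low temperature: $\chi=0$ on $(-\infty,\theta_-]$ and $\chi=1$ on $[\theta_+,\infty)$, where $0<\theta_-<\theta_+<1$. The adiabatic planar flame has temperature $1$ and, for large $\beta$, speed close to $1$. Throughout the paper $\sigma$, $\chi$ and $\Le\in(0,1)$ are fixed.

The equations are set in $\R\times\Sigma$. The cross-section $\Sigma$ is either $\R^2$ or a smooth bounded convex domain of $\R^2$, with Neumann conditions on the wall. By a \emph{flame} we mean a bounded nonnegative classical solution with $c>0$ and $\Theta\not\equiv0$, such that
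\[
(\Theta,Y)\to(0,1)\quad\text{as }x_1\to-\infty,\text{ uniformly in }\Sigma .
\]
A flame is \emph{planar} if it depends on $x_1$ only. The \emph{flammability limit} $h_\Sigma(\beta)$ is the supremum of the values of $h$ for which a flame exists.

Planar flames are well understood; see \cite{BNS} for $h=0$ and \cite{Gi,Ro} for $h>0$. In the high activation energy limit they are quenched when $h$ is of order $1/\beta$. Much of the theory of curved flames concerns the regime where $\beta(1-\Le)$ is bounded and the front is almost flat. There, Brauner, Hulshof, Lorenzi and Sivashinsky \cite{BHLS} reduce a quasi-steady adiabatic model to a single equation for the front and justify its Kuramoto--Sivashinsky limit.

That curved flames may survive the planar limit was predicted by Joulin and Sivashinsky \cite{JS} through formal asymptotics. Simulations \cite{BS,KMS} support this and show that, at large heat loss, the front breaks into drifting balls which leave part of the fuel unburnt. Minaev, Kagan, Joulin and Sivashinsky \cite{MKJS} interpreted these objects formally as bifurcations from stationary spherical flames. The latter, Zeldovich's \emph{flame balls}, have temperature $1/\Le$ in the absence of losses. We refer to \cite{ZBLM,BJR} for their asymptotic theory and to \cite{LRW,BGH} for rigorous results in the radial case. Williams and Grcar \cite{WG} modelled a very lean flame as a moving array of flame balls, and \cite{FSLW} starts from the assumption that flame balls determine the flammability limit. To our knowledge, it had not been proved that \eqref{I1}--\eqref{I3} has any propagating solution beyond the planar limit.

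We prove that it does, and that the flame ball temperature gives the exact exponential order of the limit. Section \ref{sect-2} fixes the notation. In Section \ref{sect-3} we establish the following necessary condition.

\begin{theorem}\label{thm:1}
Every flame satisfies
\begin{equation}\label{necessary}
\Theta\le\bar\theta\,(1-Y),\qquad h+\frac{c^2}{4}\le C\beta\,e^{\beta g(\bar\theta)},
\end{equation}
with $\bar\theta=1/\Le$. Planar flames satisfy \eqref{necessary} with $\bar\theta=1$. The constant $C$ depends only on $\Le$, $\sigma$ and $\theta_-$.
\end{theorem}

It is therefore natural to measure the heat loss by a temperature $\theta$, writing
\begin{equation}\label{h}
h=\beta^{-1}e^{\beta g(\theta)}.
\end{equation}
For fixed $\theta$ and large $\beta$, there is no planar flame if $\theta>1$, and no flame at all if $\theta>1/\Le$. The main result, proved in Sections \ref{sect-4} and \ref{sect-5}, concerns the range in between.

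\begin{theorem}\label{thm:2}
Let $\theta_*=3/(2+\Le)$ and $0<\delta<1-\theta_+$. There exist positive constants $\beta_0$, $K$, $C_*$ such that the following holds for $\beta\ge\beta_0$, with $h$ given by \eqref{h}.
\begin{enumerate}[\rm (a)]
\item Let $\theta_++\delta\le\theta\le\Le^{-1}-C_*\beta^{-1/2}$ and $|\theta-\theta_*|\ge\delta$. Then every circular tube of radius $\ell\ge\beta^Kh^{-1/2}$ carries a flame, with speed $c\ge\beta^{-1}h^{-1/2}\ell^{-2}$. For fixed $\theta$, as $\beta\to\infty$ and uniformly in $\ell$, we have $\max\Theta\to\theta$, $Y|_{x_1=+\infty}\to\Le\,\theta$ and
\begin{equation}\label{speed}
c=(1+o(1))\,\frac{4\theta}{(1-\Le\,\theta)\,\ell^2}\left(\frac{105}{8\beta\theta g'(\theta)h}\right)^{1/2}.
\end{equation}
\item For some $\theta\in[\Le^{-1}-C_*\beta^{-1/2},\Le^{-1}]$ there is a flame in $\R^3$, with speed $c\ge\beta^{-K}h^{1/2}$, such that $(\Theta,Y)\to(0,1)$ as $|x|\to\infty$.
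\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\Sigma$ be any fixed disc, or $\R^2$. Then
\[
\log h_\Sigma(\beta)=\frac{1-\Le}{1-\sigma+\sigma\Le}\,\beta+O(\beta^{1/2}),
\]
whereas planar flames require $h\le C\beta$. The supremum $c_{\max}(\beta)$ of the speeds of all flames, over all $h$ and $\Sigma$, satisfies
\[
\log c_{\max}(\beta)=\frac{1-\Le}{2(1-\sigma+\sigma\Le)}\,\beta+O(\beta^{1/2}).
\]
\end{corollary}

In particular, a flame that loses heat can travel exponentially faster than the adiabatic planar flame.

The difficulty is to make a flame ball move without cooling it. A moving ball in free space is hotter at the rear than at the front, and this acts as a drag. A round ball overcomes the drag only at a heat loss which lowers its temperature by an amount of order one, so the exponent is lost. We use instead a loss which lowers the temperature by $O(\beta^{-1/2})$. In this regime the flame surface $\partial O$ obeys, as $\beta\to\infty$, the closed equation
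\begin{equation}\label{front-intro}
\log|\nabla v(x)|=\text{const}+\frac{\kappa}{8\pi}\int_{\partial O}|x-y|\,|\nabla v(y)|\,dS(y),\qquad x\in\partial O,
\end{equation}
up to terms due to the motion. Here $v$ is the capacitary potential of $O$, and $\kappa$ is a reduced heat loss. At $\kappa=105/16$ the unit sphere has a neutral deformation along the third Legendre polynomial. We show that such a deformation, of amplitude $a$, produces a nonzero thrust of order $a^3$, which we balance against the drag. The sensitivity of flame balls with heat loss to non-radial perturbations was found formally in \cite{BJR}. The principle that broken parity causes drift is familiar in pattern formation \cite{CGG}.

As in the classical theory, our results concern the existence of steady flames. We do not prove stability, and we expect the flames of Theorem \ref{thm:2} to be unstable. At the excluded value $\theta_*$ the drag in a tube changes sign and our construction degenerates; this does not affect Corollary \ref{cor}.

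The thrust coefficient is computed in the Appendix.

\section{Mathematical setting}\label{sect-2}

We write $x=(x_1,x')$, $r=|x|$ and $x_1=r\cos\vartheta$, and $B_\rho$ is the ball of radius $\rho$ about the origin. From Section \ref{sect-4} on, all functions are symmetric about the $x_1$-axis. We let $P_l=P_l(\cos\vartheta)$ be the Legendre polynomials, put $H_l=r^lP_l$, and expand $u=\sum_l[u]_l(r)P_l$. We say that $u$ has \emph{degree at most $L$} if $[u]_l=0$ for $l>L$. On such functions angular derivatives are bounded operators.

For $m\ge0$ we use the kernels
\[
G_m=\frac{e^{-mr}}{4\pi r},\qquad K_m=\frac1{m^2}\Big(G_m-G_0+\frac m{4\pi}\Big),\qquad K_0=\frac r{8\pi}.
\]
Then $\Delta K_m=G_m$ and $K_m\to K_0$ as $m\to0$. On bounded sets $|D^jK_m|\le C_jr^{1-j}$, uniformly for $m\le1$. If $\omega$ is supported in a ball about the origin, then outside that ball
\[
G_0*\omega=\sum_lA_l(\omega)\,r^{-l-1}P_l,\qquad A_l(\omega)=\frac1{4\pi}\int\omega H_l .
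\]
Suppose also that $v=G_0*\omega$ is bounded, and constant on $B_{r_1}$. Since $\Delta(K_0*\omega)=v$ and $K_0*\omega-A_0r/2$ is bounded,
\begin{equation}\label{K-modes}
[K_0*\omega]_l(r)=-\frac{r^l}{2l+1}\int_0^\infty[v]_l(s)\,s^{1-l}\,ds,\qquad r\le r_1,\quad l\ge1 .
\end{equation}
If $\Delta\varphi$ is supported in $\overline B_\rho$, we can insert a cut-off and move the Laplacian onto $K_m$. This gives
\begin{equation}\label{K-bounds}
\|K_m*\Delta\varphi\|_{L^\infty(B_\rho)}\le C\|\varphi\|_{L^2(B_{2\rho})},\qquad
\|K_m*\Delta\varphi\|_{\Lip(B_\rho)}\le C\|\varphi\|_{L^\infty(B_{2\rho})}.
\end{equation}
Lipschitz norms always include the sup-norm.

Finally, for $\nu>0$, let $G_\nu(x-y)+\mathscr H_\nu(x,y)$ be the Neumann Green function of $-\Delta+\nu^2$ in the circular tube of radius $W$. For $W=\infty$ we set $\mathscr H_\nu=0$.

\begin{lemma}\label{lem-green}
Fix $\rho$, and let $W\ge2\rho$ and $x,y\in B_\rho$. Then $|\mathscr H_\nu(x,y)|\le C\nu^{-3}W^{-4}$. If $\nu W\le1$, then
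\[
\mathscr H_\nu(0,0)=\frac1{2\pi\nu W^2}+O(W^{-1}),\qquad
\mathscr H_\nu(x,y)=\mathscr H_\nu(0,0)+O(W^{-3}).
\]
\end{lemma}

\begin{proof}
Consider first the tube of radius $1$, with $|x|,|y|\le1/2$. Let $p_t$ be the Neumann heat kernel of the unit disc and $p_t^0$ the heat kernel of $\R^2$. Then
\[
\mathscr H_\nu(x,y)=\int_0^\infty e^{-\nu^2t}(4\pi t)^{-1/2}e^{-(x_1-y_1)^2/4t}\,(p_t-p_t^0)(x',y')\,dt .
\]
The difference $p_t-p_t^0$ vanishes to infinite order at $t=0$ and equals $1/\pi+O(1/t)$ as $t\to\infty$. Both statements can be differentiated in $(x',y')$. Hence $|p_t-p_t^0|\le Ct$ and $|\mathscr H_\nu|\le C\nu^{-3}$. Since $\int_0^\infty e^{-\nu^2t}(4\pi t)^{-1/2}dt=1/(2\nu)$, the function $\mathscr H_\nu-1/(2\pi\nu)$ is bounded in $C^2$, uniformly for $\nu\le1$. It is even in $(x,y)$, so its gradient vanishes at the origin. For radius $W$ the regular part is $W^{-1}\mathscr H_{\nu W}(x/W,y/W)$, and the lemma follows.
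\end{proof}

\section{A necessary condition for propagation}\label{sect-3}

Here we prove Theorem \ref{thm:1}. Comparing the heat kernels of the two equations is a known device for reaction-diffusion systems \cite{MP}. A pointwise comparison would give the factor $\Le^{-3/2}$. For travelling waves we integrate in time first, which gives $\Le^{-1}$.

Let $p_t$ be the (Neumann) heat kernel of $\Sigma$, and let $\mathscr K_c$ be the operator with kernel
\[
\mathscr K_c(x,y)=\int_0^\infty(4\pi t)^{-1/2}e^{-(s-ct)^2/4t}\,p_t(x',y')\,dt,\qquad s=x_1-y_1 .
\]
We regard a flame as a solution of the parabolic system, write Duhamel's formula from time $-\tau$, and let $\tau\to\infty$. The condition at $x_1=-\infty$ removes the initial terms, and we obtain
\begin{equation}\label{duhamel}
1-Y=\Le\,\mathscr K_{\Le\,c}\Omega,\qquad
e^{-cx_1/2}\Theta=\int_0^\infty e^{-(h+c^2/4)t}e^{t\Delta}\big(e^{-cx_1/2}\Omega\big)\,dt .
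\end{equation}
The second formula implies $\Theta\le\mathscr K_c\Omega$.

We claim that $\mathscr K_c(x,y)$ is nonincreasing in $c$. The Li--Yau inequality \cite[Theorem 1.1]{LY} gives $\partial_t\log u\ge-d/(2t)$ for every positive solution of the Neumann heat equation in a smooth bounded convex domain of $\R^d$. Thus $t\,p_t(x',y')$ is nondecreasing in $t$; for $\Sigma=\R^2$ this is explicit. It is therefore a positive superposition of indicator functions of half-lines $(\tau,\infty)$. Substituting $\xi=(s+ct)/(2\sqrt t)$, we find
\[
\frac{\partial}{\partial c}\int_\tau^\infty t^{-3/2}e^{-(s-ct)^2/4t}\,dt
=-2e^{cs}\int_{(s+c\tau)/(2\sqrt\tau)}^\infty e^{-\xi^2}\,d\xi<0 .
\]
This proves the claim, and so $\Theta\le\mathscr K_{\Le\,c}\Omega=(1-Y)/\Le$.

On functions of $x_1$ alone, $\mathscr K_c$ has kernel $c^{-1}\min\{1,e^{cs}\}$. In that case $\mathscr K_c\le\Le\,\mathscr K_{\Le\,c}$, and $\Theta\le1-Y$.

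In both cases $Y\le1-\Theta/\bar\theta$. As $g$ is concave and $\chi(\Theta)\le\Theta/\theta_-$,
\[
\Omega\le C\beta^2(\bar\theta-\Theta)e^{-\beta g'(\bar\theta)(\bar\theta-\Theta)}e^{\beta g(\bar\theta)}\Theta\le C\beta e^{\beta g(\bar\theta)}\Theta .
\]
Since $\Omega$ vanishes far upstream, $e^{-cx_1/2}\Omega$ is bounded. By \eqref{duhamel}, $S=\sup e^{-cx_1/2}\Theta$ is finite and $(h+c^2/4)S\le C\beta e^{\beta g(\bar\theta)}S$. As $S>0$, the theorem follows. \qed

\section{A self-consistent equation for the reaction rate}\label{sect-4}

\subsection{Rescaling}

Let $\theta\in[\theta_++\delta,1/\Le]$, and let $h$ be given by \eqref{h}. We introduce a parameter $\kappa\in[6,7]$ and set
\[
n=\beta\theta g'(\theta),\qquad m=\sqrt{2\kappa/n},\qquad R=m/\sqrt h,\qquad p=cR .
\]
From now on $\beta$ is large. Constants and limits as $\beta\to\infty$ are uniform in $(\theta,\kappa)$. When we pass to a subsequence, we also assume that the bounded parameters converge.

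We take $R$, which will be the radius of the flame, as unit of length, and write
\[
Y=\Le\,\theta\,U,\qquad\Theta=\theta T,\qquad T=1-U+2z/n .
\]
Thus $z$ is a reduced enthalpy. The system becomes
\begin{equation}\label{scaled}
-\Delta U+\Le\,p\,\partial_1U=-\omega,\qquad-\Delta T+p\,\partial_1T+m^2T=\omega,\qquad\omega=F(U,z),
\end{equation}
where $F(U,z)=nf(nU,z)$ and
\[
f(t,z)=\Lambda t\,\chi(\Theta)e^{\beta(g(\Theta)-g(\theta))},\qquad
\Theta=\theta\Big(1+\frac{2z-t}n\Big),\qquad\Lambda=\frac\kappa{(\theta g'(\theta))^3}.
\]
By concavity, $\beta(g(\Theta)-g(\theta))\le2z-t$ on the support of $\chi$. Hence, for $t\ge-1$ and bounded $z$,
\begin{equation}\label{f}
|D^jf|\le C_je^{-t/2},\qquad f(0,z)=0,\qquad f-\Lambda te^{2z-t}\to0\ \text{ in }C^\infty_{\rm loc}.
\end{equation}
We set $\Phi(t,z)=\int_0^tf(t',z)\,dt'$. Then $\Phi(\infty,z)-\Lambda e^{2z}\to0$, together with its derivatives in $z$.

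Fix $\rho=1+2/(\Le\,\theta_-)$, and let $\mathscr C$ be the space of continuous axisymmetric functions on $\overline B_\rho$. We study the following problem for $(\omega,\lambda,\gamma,\mu)\in\mathscr C\times\R^3$:
\begin{equation}\label{ext}
\left\{
\begin{array}{l}
\omega=F(U,z)\quad\text{in }B_\rho,\\[1mm]
U=1+m+2\lambda/n-G_0*\omega+E_1\omega,\\[1mm]
z=\lambda+\gamma H_1+\mu H_3+\kappa K_m*\omega+E_2\omega,\\[1mm]
(A_0,A_1,A_3)(\omega)=(1,0,a).
\end{array}
\right.
\end{equation}
The data are a small number $a$ and a pair $E=(E_1,E_2)$ of small bounded operators on $\mathscr C$. The operators will account for the motion and the wall. The unknowns $\gamma$ and $\mu$ are multipliers which we must eventually make vanish. When they do, \eqref{ext} gives
\begin{equation}\label{T}
T=G_m*\omega-E_1\omega+\frac2nE_2\omega .
\end{equation}

\subsection{The radial solution}

\begin{lemma}\label{lem-radial}
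For $a=0$ and $E=0$, Problem \eqref{ext} has a radial solution $(\omega_0,\lambda_0,0,0)$. The function $U_0$ is positive and increasing, and equals $1/(2n)$ at a radius $r_0\to1$. There is a constant $\alpha>0$ such that, with
\[
\varpi(r)=e^{-\alpha n|r-r_0|}+1/n,
\]
the following properties hold.
\begin{enumerate}[\rm (i)]
\item $|\lambda_0|+\|z_0\|_{C^2}+\|U_0'\|_\infty\le C$. Moreover $U_0\to(1-1/r)_+$ uniformly, and in $C^2$ away from $r=1$. Finally $z_0'(1)-\kappa/3\to0$ and $2\Lambda e^{2z_0(1)}\to1$.
\item For $r\le r_0$ we have $F_U(U_0,z_0)\ge2\alpha^2n^2$, $nU_0\le C\varpi$ and $U_0'\ge nrU_0/C$.
\item For $r_0\le r\le\rho$ we have $U_0'\ge4\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_0\in[1/2,2]$, and let $z$ range over a bounded set of radial Lipschitz functions. For $0<U\le1/(2n)$, both $F_U$ and $F/U$ lie between $n^2/C$ and $Cn^2$. So the problem
\[
\Delta U=F(U,z)\ \text{ in }B_{r_0},\qquad U(r_0)=1/(2n),
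\]
has a unique solution with values in this interval, and it is radial. We continue it to $r=\rho$ by the radial equation. The functions
\[
\Psi_\alpha(r)=\frac{r_0\sinh(\alpha nr)}{r\sinh(\alpha nr_0)}
\]
satisfy $\Delta\Psi_\alpha=\alpha^2n^2\Psi_\alpha$, and $\Psi_\alpha+1/n$ is comparable to $\varpi$ on $[0,r_0]$. Comparison with them, for a small and a large value of $\alpha$, gives $1/C\le U'(r_0)\le C$. It also gives $2nU\le\Psi_\alpha$ on $[0,r_0]$ for small $\alpha$. Since $r^2U'$ is nondecreasing, (iii) holds for small $\alpha$.

By \eqref{f}, $F(U,z)$ thus decays exponentially on the scale $1/n$ on both sides of $r_0$. In particular $A=\rho^2U'(\rho)=\frac1{4\pi}\int F(U,z)$ stays between two positive constants, and
\[
U(\rho)+A/\rho=A/r_0+o(1).
\]
Multiplying the equation by $U'$ and integrating over $|r-r_0|\le n^{-1/2}$, we also get
\[
A^2r_0^{-4}=2\Lambda e^{2z(r_0)}+o(1).
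\]

Now write $z=\lambda+\tilde z$ and consider the continuous map
\[
(r_0,\lambda,\tilde z)\mapsto\left(\frac{r_0\,(U(\rho)+A/\rho)}{A\,(1+m+2\lambda/n)},\ \lambda-\log A,\ \frac\kappa A\,K_m*F(U,z)\right).
\]
Since $F/A\ge0$ has mass $4\pi$, the third component has Lipschitz norm at most a constant $M_1=M_1(\rho)$. The first component is $1+o(1)$. The second is $-\tilde z(r_0)-2\log r_0-\frac12\log(2\Lambda)+o(1)$. Hence, for a suitable $M_2$, the map preserves the set
\[
r_0\in[1/2,2],\qquad|\lambda|\le M_2,\qquad\|\tilde z\|_{\Lip}\le M_1,
\]
and its second component has modulus less than $M_2$. This set is convex and compact for uniform convergence, so Schauder's theorem gives a fixed point.

At any fixed point $A=1$ and $U(\rho)+1/\rho=1+m+2\lambda/n$. Therefore $\omega_0=F(U,z)$ solves \eqref{ext}. We have $\Delta z_0=\kappa T_0$, where $T_0=1-U_0+2z_0/n\to\min\{1,1/r\}$, and this completes (i). Finally, $u=U_0'/U_0$ solves $u'+u^2+2u/r=F/U_0\ge n^2/C$ with $u(0)=0$. For small $\e$, the function $\e nr$ is a subsolution on $[0,r_0]$. This gives the last inequality in (ii).
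\end{proof}

From now on $F_U$ and $F_z$ are evaluated at $(U_0,z_0)$. By the choice of $\rho$, they vanish for $r\ge\rho-1$. Lemma \ref{lem-radial} and \eqref{f} give
\begin{equation}\label{decay}
|F_z|+|U_0''|\le Cn\varpi,\qquad|D^jf(nU_0,z_0)|\le C_je^{-2\alpha n(r-r_0)_+}.
\end{equation}

\subsection{Study of the linearized problem}

We consider functions $\varphi\in C^1(\R^3)$ such that $\Delta\varphi$ is bounded and vanishes outside $B_\rho$, and the system
\begin{equation}\label{lin}
\left\{
\begin{array}{l}
\Delta\varphi-F_U\varphi-F_z\psi=k\quad\text{in }B_\rho,\qquad\varphi(\infty)=2\dot\lambda/n,\\[1mm]
\psi=\dot\lambda+\dot\gamma H_1+\dot\mu H_3+\kappa K_m*\Delta\varphi+\psi^\sharp,\\[1mm]
A_l(\Delta\varphi)=d_l,\qquad l=0,1,3 .
\end{array}
\right.
\end{equation}
For $\psi^\sharp=0$ this is the linearization of \eqref{ext}, with $\Delta\varphi$ the variation of $\omega$. The Legendre modes decouple.

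Fix a smooth $\eta(r)$, supported in $(1/2,3/2)$ and equal to $1$ on $[3/4,5/4]$. We separate the displacement of the reaction zone by setting
\[
\zeta(\vartheta)=-\frac{\varphi(r_0,\vartheta)}{U_0'(r_0)},\qquad V=\varphi+\eta\zeta U_0',\qquad Z=\psi+\eta\zeta z_0' .
\]
Then $V=0$ at $r=r_0$. We measure $V$ by
\[
\|V\|_*=\sup_{r\le r_0}\frac{n|V|}\varpi+\sup_{1/2\le r\le\rho}\Big(|V_r|+\frac{|V_{rr}|}{n\varpi}\Big).
\]
The symbol of the limit problem will be
\begin{equation}\label{symbol}
e_l(\kappa)=l-1-\kappa\Big(\frac13-\frac1{4l^2-1}\Big)=(l-1)\Big(1-\frac\kappa{\kappa_l}\Big),\qquad\kappa_l=\frac{3(4l^2-1)}{4(l+1)},
\end{equation}
for $l\ge1$. The sequence $\kappa_l$ increases, with $\kappa_2=15/4$, $\kappa_3=105/16$ and $\kappa_4=189/20$. So $e_l$ does not vanish on $[6,7]$ unless $l=1$ or $l=3$.

\begin{lemma}\label{lem-low}
Fix $L$. For large $\beta$, every solution of \eqref{lin} of degree at most $L$ satisfies
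\[
|\dot\lambda|+|\dot\gamma|+|\dot\mu|+\|\zeta\|_\infty+\|Z\|_{\Lip}+\|V\|_*\le C\mathscr D,
\]
where $\mathscr D=\|k/(n\varpi)\|_\infty+\|\psi^\sharp\|_{\Lip}+|d|$. If $\mathscr D$ stays bounded and $k/(n\varpi)\to0$ uniformly, then
\begin{equation}\label{mode-one}
\dot\gamma+[\psi^\sharp]_1(1)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We may work in a single mode $l$, and we identify functions with their radial profiles. Put $q=U_0'$, $b=l(l+1)-2$ and $\Delta_l=\partial_r^2+2r^{-1}\partial_r-l(l+1)r^{-2}$. Differentiating the equation for $U_0$ gives
\begin{equation}\label{q}
\Delta_1q=F_Uq+F_zz_0' .
\end{equation}
Let $M=|\dot\lambda|+|\dot\gamma|+|\dot\mu|+|\zeta|+\|\psi\|_\infty$.

\emph{Step 1.} By \eqref{q},
\[
\Delta_lV-F_UV=k+F_zZ+\zeta\big(2\eta'q'+q\,\Delta_0\eta-b\,\eta q/r^2\big).
\]
The right-hand side is bounded by $C(M+\mathscr D)n\varpi$. In $B_{r_0}$ we have $(F_U-\Delta)(\Psi_\alpha+1/n)\ge n^2\varpi/C$, so the maximum principle gives $|V|\le C(M+\mathscr D)\varpi/n$ there. Since $n\varpi$ is bounded in $L^1$, integrating the equation for $(r^2V')'$ bounds $V'$ on $[1/2,r_0]$.

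For $r\ge r_0$ we use $|V(r)|\le(r-r_0)\sup_{[r_0,r]}|V'|$ and $\int_{r_0}^\rho(r-r_0)|F_U|\,dr\le C$. Gronwall's lemma then bounds $V'$ up to $r=\rho$, and the equation bounds $V''$. In particular $|\varphi|\le C(M+\mathscr D)$ on $B_\rho$, hence on $\R^3$. With \eqref{K-bounds} we obtain
\[
\|V\|_*+\|Z\|_{\Lip}\le C(M+\mathscr D).
\]

\emph{Step 2.} Take a sequence $\beta\to\infty$ along which $M+\mathscr D$ is bounded and $k/(n\varpi)\to0$. Along a subsequence, the scalars converge and $V$, $Z$, $\psi$, $\psi^\sharp$ converge uniformly. We keep the same letters for the limits. The limit $V$ is continuous and vanishes for $r\le1$. The limit $\varphi$ is harmonic for $r>1$ and tends to $0$ at infinity. Therefore
\[
\varphi=-\zeta r^{-l-1}\mathbf 1_{\{r>1\}},\qquad\text{and}\qquad\zeta=d_l\quad\text{if }l\in\{0,1,3\}.
\]
The convergence of $\varphi$ is bounded, and it holds in $C^1$ near $r=1\pm\e$ for every small $\e>0$.

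Before the limit, \eqref{q} and \eqref{lin} give the identity
\[
\big(r^2(\varphi'q-\varphi q')\big)'=b\,\varphi q+r^2\big(F_z\,(qZ-z_0'V)+kq\big).
\]
We integrate it over $|r-1|\le\e$, and let first $\beta\to\infty$ and then $\e\to0$. The left-hand side yields $(l-1)\zeta$. On the right, $F_z$ is bounded in $L^1$, and $F_zq=\partial_r\big(\Phi_z(nU_0,z_0)\big)+O(1)$. Hence $\int F_zq\,dr$ tends to $\lim2\Lambda e^{2z_0(1)}=1$. As $V(1)=0$, we find
\begin{equation}\label{kin-lin}
(l-1)\zeta=Z(1)=\psi(1)+\kappa\zeta/3 .
\end{equation}
For $l\ge1$, \eqref{K-modes} shows that $K_0*\Delta\varphi$ equals $-\zeta/(4l^2-1)$ at $r=1$. Thus
\begin{equation}\label{limit-lin}
e_l(\kappa)\,\zeta=\dot\gamma\,\delta_{l1}+\dot\mu\,\delta_{l3}+\psi^\sharp(1),\qquad l\ge1 .
\end{equation}

\emph{Step 3.} If the bound $M\le C\mathscr D$ failed, there would be a sequence with $M=1$ and $\mathscr D\to0$. In the limit $\zeta=0$: this follows from $\zeta=d_l$ if $l\in\{0,1,3\}$, and from \eqref{limit-lin} otherwise. So $\varphi=0$, and \eqref{kin-lin} shows that the multiplier of the mode, if there is one, vanishes. Then $\psi=0$, contradicting $M=1$.

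Finally, \eqref{mode-one} follows from \eqref{limit-lin} with $l=1$, since $e_1=0$.
\end{proof}

\begin{proposition}\label{prop-ift}
For large $\beta$, the radial solution can be chosen continuous in $(\theta,\kappa)$. There is a constant $N$ such that, for $|a|+\|E\|\le n^{-N}$, Problem \eqref{ext} has a locally unique solution near the radial one. This solution is continuous in $(\theta,\kappa,a,E)$ and smooth in $(a,E)$. Its derivatives in $(a,E)$ up to order four are bounded by $n^N$.
\end{proposition}

\begin{proof}
\emph{Step 1: high modes.} Consider a solution of \eqref{lin} with $\psi^\sharp=0$, in a mode $l\ge l_0$, where $l_0$ is large. In this step profiles refer to Legendre polynomials normalized in $L^2(S^2)$, and $\|\cdot\|$ is the norm of $L^2((0,2\rho),r^2dr)$. Let $q=U_0'$, extended by $r^{-2}$ for $r>\rho$, and $\xi=\varphi/q$. We set
\begin{gather*}
\mathscr Q=\int_0^\infty\big(r^2\varphi'^2+l(l+1)\varphi^2+r^2F_U\varphi^2\big)dr,\\
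\mathscr E=\int_0^\infty\big(r^2q^2\xi'^2+(l(l+1)-2)\varphi^2\big)dr,\\
J_-=n\int_0^{r_0}\varphi^2r^2dr,\qquad J_+=n\int_{r_0}^\rho e^{-\alpha n(r-r_0)}\varphi^2r^2dr .
\end{gather*}
An integration by parts and \eqref{q} give $\mathscr Q=\mathscr E-\int(F_zz_0'/q)\varphi^2r^2dr$. For $r\le r_0$ we have $|F_zz_0'|\le Cn^2rU_0\le Cnq$, by Lemma \ref{lem-radial}(ii). Together with \eqref{decay}, this gives the first of the inequalities
\[
|\mathscr Q-\mathscr E|\le C(J_-+J_+),\qquad\mathscr Q\ge2\alpha^2nJ_--CnJ_+,\qquad J_+\le C\sup_{[r_0,\rho]}\xi^2\le\frac Cl\,\mathscr E .
\]
The second comes from the bounds on $F_U$. The third holds because $\int_{r_0}^\rho(\xi'^2+l^2\xi^2)\,dr\le C\mathscr E$.

Together they give $\mathscr E\le C|\mathscr Q|+C\mathscr E/l$. Hence, for large $l_0$,
\[
l^2\|\varphi\|^2+J_-+J_+\le C|\mathscr Q| .
\]
On the other hand, the equation gives $\mathscr Q=-\int(F_z\psi+k)\varphi r^2dr$. By the Cauchy--Schwarz inequality, $\int|F_z\varphi|r^2dr\le C(J_-+J_+)^{1/2}$. By \eqref{K-bounds}, $\sup|\psi|\le C\|\varphi\|$. Therefore $|\mathscr Q|\le C|\mathscr Q|/l+C\|k\|\,|\mathscr Q|^{1/2}$. For large $l_0$ we conclude that $\|\varphi\|\le C\|k\|$, uniformly in $l\ge l_0$.

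\emph{Step 2: invertibility.} We sum over $l\ge l_0$ and apply Lemma \ref{lem-low} to the other modes, noting that $n\varpi\ge1$. If $\psi^\sharp=0$ and $\|k\|_\infty+|d|\le1$, then the multipliers and $\|\varphi\|_{L^2(B_{2\rho})}$ are bounded. We deduce in turn
\[
\|\psi\|_\infty\le C,\qquad\|\Delta\varphi\|_{L^2}\le Cn^2,\qquad\|\varphi\|_\infty\le Cn^2,\qquad\|\Delta\varphi\|_\infty\le Cn^4 .
\]
The linearization of \eqref{ext} is a compact perturbation of the identity on $\mathscr C\times\R^3$. It is therefore invertible, and its inverse has norm at most $Cn^4$. By \eqref{f}, each derivative of the nonlinear map is bounded by a power of $n$ on a ball of radius $n^{-3}$ about the radial solution. The implicit function theorem gives the stated solution and bounds.

\emph{Step 3: continuity.} For fixed $\beta$, consider the set of all $(\theta,\kappa)$ together with all the corresponding fixed points in the proof of Lemma \ref{lem-radial}. This set is compact, and Step 2 applies at each of its points. The nearby radial solutions given by the implicit function theorem have $U>0$, $r_0$ near $1$ and $|\lambda|<M_2$, so they are again fixed points. The set is thus a finite covering of the parameter rectangle, and it has a continuous section.
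\end{proof}

\section{Rigorous derivation of the drift law}\label{sect-5}

In this section we compute the multipliers $\gamma$ and $\mu$ to leading order, and then make them vanish.

\subsection{The equation for the front and the thrust}

We first state the property of the limit equation \eqref{front-intro} that we need. It is proved in the Appendix.

\begin{lemma}\label{lem-front}
Let $\kappa\in[6,7]$. Let $\zeta=a\zeta_1+a^2\zeta_2+a^3\zeta_3$, where the $\zeta_j$ are polynomials in $\cos\vartheta$. Let $\tilde\lambda,\gamma,\mu$ be cubic polynomials in $a$, with $\gamma(0)=\mu(0)=0$. Let $v$ be the continuous function equal to $1$ on $O_a=\{r<1+\zeta\}$, harmonic outside, and vanishing at infinity. Put $\omega=-\Delta v$ and $w=K_0*\omega$. Assume that, up to $O(a^4)$,
\begin{equation}\label{front}
\log|\nabla v|=\tilde\lambda+\gamma H_1+\mu H_3+\kappa w\ \text{ on }\partial O_a,\qquad(A_0,A_1,A_3)(\omega)=(1,0,a).
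\end{equation}
Then $\mu=e_3(\kappa)a+O(a^3)$ and $\gamma=\Gamma(\kappa)a^3$, where $\Gamma$ is a continuous function of $\kappa$ alone, and
\[
\Gamma(\kappa_3)=\frac{6568}{29645}\ne0 .
\]
\end{lemma}

\begin{proposition}\label{prop-thrust}
For $E=0$, the solution of Proposition \ref{prop-ift} satisfies
\[
\gamma=(\Gamma(\kappa)+o(1))\,a^3+O(n^Na^4),\qquad\mu=(e_3(\kappa)+o(1))\,a+O(n^Na^2).
\]
\end{proposition}

\begin{proof}
A subscript $j$ denotes the coefficient of $a^j$ in the Taylor expansion at $a=0$. By reflection in $x_1$ and local uniqueness, $\gamma$ is odd in $a$. The first-order problem involves only the mode $l=3$. Hence $\gamma_1=\gamma_2=0$ exactly, and it remains to find the limits of $\gamma_3$ and $\mu_1$.

By elliptic regularity, $U$ and $z$ are smooth in $(a,x)$ for $x\in B_\rho$. For small $a$, define $\zeta(a,\vartheta)$ by $U(r_0+\zeta,\vartheta)=1/(2n)$, and set
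\[
X(x)=x+\eta(r)\,\zeta\,\frac xr,\qquad V=U\circ X,\qquad Z=z\circ X,\qquad\tilde\omega=(\omega\circ X)\det DX .
\]
Let $\Delta_X$ be the Laplacian in these coordinates. Problem \eqref{ext} gives
\begin{equation}\label{pull}
\left\{
\begin{array}{l}
\Delta_XV=F(V,Z),\qquad\tilde\omega=(\det DX)\,\Delta_XV,\\[1mm]
\displaystyle Z(x)=\lambda+(\gamma H_1+\mu H_3)(X(x))+\kappa\int K_m(X(x)-X(y))\,\tilde\omega(y)\,dy,\\[2mm]
\displaystyle A_l(\omega)=\frac1{4\pi}\int(H_l\circ X)\,\tilde\omega .
\end{array}
\right.
\end{equation}
Since the linearized problem preserves the Legendre modes, induction shows that $U_j$ and $z_j$ have degree at most $3j$. The same then holds for $\zeta_j$, $V_j$ and $Z_j$.

\emph{Step 1: uniform bounds.} We claim that
\begin{equation}\label{jets}
|\lambda_j|+|\gamma_j|+|\mu_j|+\|\zeta_j\|_\infty+\|Z_j\|_{\Lip}+\|V_j\|_*\le C,\qquad j=1,2,3 .
\end{equation}
Assume this for the orders below $j$. Let $\hat X$ be defined like $X$, with $\zeta$ replaced by $\sum_{i<j}a^i\zeta_i$. Below order $j$, the functions $U\circ\hat X$ and $z\circ\hat X$ have the coefficients $V_i$ and $Z_i$. At order $j$ their coefficients are
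\[
\varphi=V_j-\eta\zeta_jU_0',\qquad\psi=Z_j-\eta\zeta_jz_0' .
\]
We write \eqref{pull} with $\hat X$ in place of $X$ and take the coefficient of $a^j$. This gives \eqref{lin}, with multipliers $(\lambda_j,\gamma_j,\mu_j)$ and with data built from lower orders.

The function $k$ contains two kinds of terms. Those of the first kind are second-order operators, with bounded coefficients supported in $\operatorname{supp}\eta$, applied to some $V_i$ with $0\le i<j$. They are $O(n\varpi)$. Those of the second kind are $n$ times a derivative of $f$ at $(nU_0,z_0)$, times at most three factors $nV_i$ or $Z_i$ with $1\le i<j$. For $r\ge r_0$ they are $O(n\varpi)$, by \eqref{decay} and $|V_i|\le C(r-r_0)$. For $r\le r_0$, either a factor $nV_i=O(\varpi)$ is present, or the derivative is in $z$ only and is $O(nU_0)=O(\varpi)$. So $|k|\le Cn\varpi$.

In the same way, the coefficients of $\tilde\omega$ below order $j$ are $O(n\varpi)$, and the one of order $j$ is $\Delta\varphi+O(n\varpi)$. The function $n\varpi$ is bounded in $L^1$. The Taylor coefficients of $K_m(\hat X(x)-\hat X(y))$ are uniformly Lipschitz, because $|D^iK_m|\le Cr^{1-i}$ and $|\hat X_i(x)-\hat X_i(y)|\le C|x-y|$. Hence $\|\psi^\sharp\|_{\Lip}+|d|\le C$. As $V_j=0$ at $r=r_0$, Lemma \ref{lem-low} proves \eqref{jets}.

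\emph{Step 2: the outer limit.} Along a subsequence, all the coefficients in \eqref{jets} converge, the functions uniformly. The $\tilde\omega_j$ converge weakly as measures. In the rest of the proof, identities and bounds refer to the Taylor coefficients of order at most three.

In the limit, $V$ is continuous, vanishes for $r\le1$, solves $\Delta_XV=0$ for $r>1$, and tends to $1$ at infinity. Let $v$ and $w$ be associated with the limits of the $\zeta_j$ as in Lemma \ref{lem-front}. Uniqueness in the exterior Dirichlet problem, applied order by order, gives $V=(1-v)\circ X$. The identity $\tilde\omega=(\det DX)\Delta_XV$ passes to the limit in the sense of distributions. So the limit of $\tilde\omega$ is the pull-back of the measure $-\Delta v$. The last two lines of \eqref{pull} now give the moment conditions in \eqref{front}, and
\[
Z=(\lambda+\gamma H_1+\mu H_3+\kappa w)\circ X .
\]

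\emph{Step 3: the condition on the front.} We return to finite $\beta$, and let $\nabla_S$ be the gradient on the unit sphere. Where $\eta=1$, \eqref{jets} gives
\[
\Big(1+\frac{|\nabla_S\zeta|^2}{(r+\zeta)^2}\Big)V_{rr}=F(V,Z)+O(1).
\]
Moreover $F(V,Z)V_r=\partial_r\big(\Phi(nV,Z)\big)-\Phi_z(nV,Z)Z_r$. The last term is $O(1)$ by \eqref{decay} and \eqref{jets}. Multiplying by $V_r$ and integrating, we get
\[
\left[\frac12\Big(1+\frac{|\nabla_S\zeta|^2}{(r+\zeta)^2}\Big)V_r^2-\Phi(nV,Z)\right]_{r=1-\e}^{r=1+\e}=O(\e).
\]
Away from $r=1$ the function $V_{rr}$ is bounded, so $V_r$ converges there. At $r=1-\e$ we have $nV\to0$ and $V_r\to0$. At $r=1+\e$ we have $\Phi(nV,Z)\to\Lambda e^{2Z}$. Letting $\beta\to\infty$ and then $\e\to0$, we obtain $|\nabla v|^2\circ X=2\Lambda e^{2Z}$ at $r=1$.

Thus \eqref{front} holds with $\tilde\lambda=\lambda+\frac12\log(2\Lambda)$. Lemma \ref{lem-front} identifies the limits of $\gamma_3$ and $\mu_1$ along every convergent subsequence, and the proposition follows.
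\end{proof}

\subsection{The drag}

Let $p>0$ be small, and let $W\le\infty$ be the radius of the tube in the new units. We set
\[
\nu_1=\frac{\Le\,p}2,\qquad\nu_2=\sqrt{m^2+\frac{p^2}4},\qquad Q=\frac4{\Le\,p\,W^2},\qquad D=\frac23(1-\Le)-\Le\,Q .
\]
We assume that either $W=\infty$ and $Q=0$, or $Q\le C$ and $\nu_1W\le1$. With $s=x_1-y_1$, the Green functions of the two operators in \eqref{scaled} are
\[
\mathscr G_1=e^{\nu_1s}(G_{\nu_1}+\mathscr H_{\nu_1}),\qquad\mathscr G_2=e^{ps/2}(G_{\nu_2}+\mathscr H_{\nu_2}).
\]
Put $C_0=\mathscr H_{\nu_1}(0,0)-\nu_1/(4\pi)$. We choose for $E$ the operators with kernels
\begin{equation}\label{E}
E_1=G_0+C_0-\mathscr G_1,\qquad E_2=\frac n2\,(\mathscr G_2-G_m+E_1).
\end{equation}
By \eqref{T}, a solution of \eqref{ext} then satisfies
\begin{equation}\label{true}
U=\frac1{\Le\,\theta}-\mathscr G_1\omega,\qquad T=\mathscr G_2\omega
\end{equation}
in $B_\rho$, provided that
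\begin{equation}\label{three}
\gamma=0,\qquad\mu=0,\qquad\Xi:=1+m+\frac{2\lambda}n+4\pi C_0-\frac1{\Le\,\theta}=0 .
\end{equation}

\begin{proposition}\label{prop-drift}
There is a constant $N'$ such that, for $|a|+p\le n^{-N'}$ and $E$ given by \eqref{E},
\begin{align*}
\gamma&=(\Gamma(\kappa)+o(1))\,a^3-\frac n4\,(D+o(1))\,p+O\big(n^{N'}(a^4+|a|p+p^{3/2})\big),\\
\mu&=(e_3(\kappa)+o(1))\,a+O\big(n^{N'}(a^2+p)\big),\\
\Xi&=1+m+Q-\frac1{\Le\,\theta}+O(1/n).
\end{align*}
\end{proposition}

\begin{proof}
We have $W^{-2}\le Cp$ and $G_{\nu_1}=G_0-\nu_1/(4\pi)+O(p^2)$. Lemma \ref{lem-green} gives $4\pi C_0=Q+O(p^{1/2})$. Since $\lambda$ is bounded, this proves the formula for $\Xi$. The same lemma gives $E=p\dot E+O(n^3p^{3/2})$, where $\dot E$ has the kernels
\[
\dot E_1=-\frac\Le2\,s\Big(G_0+\frac Q{4\pi}\Big),\qquad
\dot E_2=\frac n4\,s\Big(G_m-\Le\,G_0-\frac{\Le\,Q}{4\pi}\Big).
\]
By Propositions \ref{prop-ift} and \ref{prop-thrust}, it remains to compute the derivative $\dot\gamma$ of $\gamma$ at the radial solution in the direction $\dot E$.

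Since $sG_0=2\partial_1K_0$, the function $\dot E_1\omega_0$ is bounded, and so is its Laplacian $\Le\,\partial_1U_0$. Let $u$ be its product with a radial cut-off that is supported in $B_\rho$ and equal to $1$ on $B_{\rho-1}$. Let $\dot\omega$ and $\psi$ be the derivatives of $\omega$ and $z$, and put $\varphi=2\dot\lambda/n-G_0*\dot\omega+u$. These functions belong to the mode $l=1$ and solve \eqref{lin} with
\[
k=\Delta u=O(1),\qquad\psi^\sharp=\dot E_2\omega_0-\kappa K_m*\Delta u,\qquad d=0 .
\]

Divide this system by $n$. The function $\psi^\sharp/n$ is bounded in $\Lip$, because $|\nabla(sG_m)|\le CG_0$ and $G_0*\omega_0\le C$. The measures $\omega_0\,dx$ converge to the surface measure $dS$ of the unit sphere, and $2\partial_1K_0*dS=\frac23x_1$ for $r\le1$. Hence $[\psi^\sharp]_1(1)/n=D/4+o(1)$. Now \eqref{mode-one} gives $\dot\gamma/n=-D/4+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

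Fix a compact interval $I\subset[6,7]$, with $\kappa_3$ in its interior, on which $\Gamma>0$. Choose $C_*$ so that
\[
\frac1{\Le\,\theta}-1\ge3m\qquad\text{whenever}\quad\theta\le\Le^{-1}-C_*\beta^{-1/2}.
\]
We use the Poincar\'e--Miranda theorem: a continuous map from a box of $\R^3$ to $\R^3$ has a zero if, for each $i$, its $i$-th component is positive on one of the two faces normal to the $i$-th axis and negative on the other.

(a) For $(\kappa,\tau_1,\tau_2)\in I\times[1/2,2]\times[-1,1]$ we set
\begin{gather*}
W=\frac\ell R,\qquad Q=\frac1{\Le\,\theta}-1-m+\tau_2n^{-3/4},\qquad p=\frac4{\Le\,QW^2},\\
a=\tau_1\Big(\frac{npD}{4\Gamma(\kappa)}\Big)^{1/3},
\end{gather*}
with the real cube root. Then $m\le Q\le C$ and $W\ge\beta^K/m$. Consequently $0<p\le\beta^{-K}$ and $\nu_1W=2/(QW)\le1$. Moreover
\[
D=\frac1{\theta_*}-\frac1\theta+o(1)
\]
is bounded away from zero, so $|a|$ is comparable to $(np)^{1/3}$. If $K$ is large enough, Proposition \ref{prop-drift} gives, uniformly on the box,
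\[
\frac\mu a=2\Big(1-\frac\kappa{\kappa_3}\Big)+o(1),\qquad\frac{4\gamma}{npD}=\tau_1^3-1+o(1),\qquad n^{3/4}\,\Xi=\tau_2+o(1).
\]
These functions are continuous. Hence \eqref{three} has a solution, and $\kappa=\kappa_3+o(1)$ at this solution.

We check that it yields a flame. In $B_\rho$, the functions $U$ and $T$ differ from $U_0$ and $T_0$ by $o(1)$. In particular $U>0$ and $\theta T<\theta_-$ for $\rho-1\le r\le\rho$, so that $\omega=0$ there. We extend $\omega$ by zero and define $U$ and $T$ in the whole tube by \eqref{true}. They solve the two linear equations in \eqref{scaled}, with Neumann conditions. Expanding the Green functions in eigenfunctions of the disc, we see that
\[
T|_{x_1=\pm\infty}=0,\qquad U|_{x_1=-\infty}=\frac1{\Le\,\theta},\qquad U|_{x_1=+\infty}=\frac1{\Le\,\theta}-Q=1+o(1),
\]
uniformly in the cross-section.

The maximum principle gives $U>0$ and $\theta T<\theta_-$ outside $B_\rho$. Thus $\omega=F(U,z)$ holds everywhere, and the solution is smooth. In $B_\rho$, the source $\omega$ is $U$ times a nonnegative function, so $U>0$ there too. Hence $\omega\ge0$ and $T>0$.

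We have obtained a flame with $\max T=1+o(1)$ and speed
\[
c=\frac pR=\frac{4m}{\Le\,Q\,\ell^2\sqrt h}.
\]
The lower bound on $c$ follows, and so does \eqref{speed}, since $nm^2=2\kappa\to105/8$.

(b) We take $W=\infty$ and $p=\beta^{-K}$, so that $Q=0$ and $D=\frac23(1-\Le)>0$. We define $a$ as before and use the variables
\[
(\kappa,\tau_1,\theta)\in I\times[1/2,2]\times[\Le^{-1}-C_*\beta^{-1/2},\Le^{-1}].
\]
The formulas for $\mu$ and $\gamma$ are unchanged. At the right endpoint in $\theta$ we have $\Xi=m+O(1/n)>0$. At the left endpoint, $\Xi\le-2m+O(1/n)<0$. So \eqref{three} has a solution, and it yields a flame as in (a). Both Green functions now tend to zero at infinity, so $(\Theta,Y)\to(0,1)$. The speed is $c=p\sqrt h/m\ge\beta^{-K}\sqrt h$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We have $g(1)=0$ and $g(1/\Le)=(1-\Le)/(1-\sigma+\sigma\Le)$, so the upper bounds follow from Theorem \ref{thm:1}. For a disc, apply Theorem \ref{thm:2}(a) with $\theta=\Le^{-1}-C_*\beta^{-1/2}$ and $\delta$ small. This is allowed because $\theta_*<1/\Le$ and $\beta^Kh^{-1/2}\to0$. Theorem \ref{thm:2}(b) gives the lower bounds for $\Sigma=\R^2$ and for $c_{\max}$.
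\end{proof}

\appendix
\section{Proof of Lemma \ref{lem-front}}

All expansions are modulo $a^4$. Let $\mathscr N$ be the operator defined by $\mathscr NP_l=(l+1)P_l$. Outside $O_a$, the function $v$ agrees to this order with a finite sum $v^{\rm e}$ of harmonics $r^{-l-1}P_l$, determined by $v^{\rm e}=1$ on $\partial O_a$. Inside $O_a$, the function $w-r^2/6$ is harmonic. By \eqref{front}, the Taylor coefficients of its boundary values are polynomials in $\cos\vartheta$. By the maximum principle it agrees, to the same order, with a harmonic polynomial:
\[
w=\text{const}+\frac{r^2}6+\sum_{l\ge1}w_lH_l .
\]
Formula \eqref{K-modes} gives
\begin{equation}\label{wl}
w_l=-\frac1{2l+1}\left[\frac{v^{\rm e}(1,\cdot)}{2l-1}+\int_1^{1+\zeta}(1-v^{\rm e})\,r^{1-l}\,dr\right]_l .
\end{equation}

At order $j$ and for $l\ge1$, the coefficient $[\zeta_j]_l$ enters $\log|\nabla v|$ with the factor $l-1$. It enters $w|_{\partial O_a}$ with the factor $\frac13-\frac1{4l^2-1}$. So \eqref{front} expresses
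\[
e_l(\kappa)[\zeta_j]_l-\gamma_j\delta_{l1}-\mu_j\delta_{l3}
\]
in terms of lower orders. The moment conditions do the same for $[\zeta_j]_l$ with $l=0,1,3$. Hence $\zeta$, $\gamma$ and $\mu$ are uniquely determined and continuous in $\kappa$. We find $\zeta_1=P:=P_3$, $\gamma_1=0$ and $\mu_1=e_3(\kappa)$, and parity gives $\gamma_2=\mu_2=0$.

From now on $\kappa=\kappa_3=105/16$, so that $\mu_1=0$.

\emph{Step 1: expansions.} Write $v^{\rm e}(1,\cdot)=1+aP+a^2v_2+a^3v_3$. The boundary condition gives
\[
v_2=\zeta_2+3P^2,\qquad v_3=\zeta_3+2P\zeta_2-9P^3+P\,\mathscr Nv_2 .
\]
On $\partial O_a$ we have $-\partial_rv=1+2aP+a^2q_2+a^3q_3$, where
\begin{align*}
q_2&=\mathscr Nv_2-2\zeta_2-17P^2,\\
q_3&=\mathscr Nv_3-2\zeta_3-14P\zeta_2+56P^3-P\,\mathscr N(\mathscr N+1)v_2 .
\end{align*}
Since $|\nabla v|^2=(\partial_rv)^2\big(1+|\nabla_S\zeta|^2/(1+\zeta)^2\big)$, we get $\log|\nabla v|=2aP+a^2S_2+a^3S_3$, with
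\begin{align*}
S_2&=q_2-2P^2+\tfrac12|\nabla_SP|^2,\\
S_3&=q_3-2Pq_2+\tfrac83P^3+\nabla_SP\cdot\nabla_S\zeta_2-P|\nabla_SP|^2 .
\end{align*}
The integral in \eqref{wl} equals $-\frac12\zeta^2+\frac{l-9}6a^3P^3$. In particular $w_3=-a/35+O(a^3)$. We denote by $W_j$ the coefficient of $a^j$ in
\[
w|_{\partial O_a}=\text{const}+\frac\zeta3+\frac{\zeta^2}6+\sum_{l\ge1}w_l\,(1+\zeta)^lP_l .
\]

We use the identities
\begin{gather*}
P^2=\tfrac17+\tfrac4{21}P_2+\tfrac{18}{77}P_4+\tfrac{100}{231}P_6,\qquad[PP_2]_1=\tfrac9{35},\qquad[PP_4]_1=\tfrac4{21},\\
[\nabla_SP_i\cdot\nabla_SP_j]_l=\tfrac12\big(i(i+1)+j(j+1)-l(l+1)\big)[P_iP_j]_l .
\end{gather*}
Since $[PP_l]_1=0$ unless $l=2$ or $l=4$, only these two modes are needed at second order.

\emph{Step 2: second order.} Write $[\zeta_2]_l=b_l[P^2]_l$. The table lists coefficients of $P_l$, divided by $[P^2]_l$.
\[
\renewcommand{\arraystretch}{1.35}
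\begin{array}{c|c|c}
&l=2&l=4\\\hline
v_2&b_2+3&b_4+3\\
q_2&b_2-8&3b_4-2\\
|\nabla_SP|^2&9&2\\
S_2&b_2-\frac{11}2&3b_4-3\\
a^{-2}w_lP_l&-\frac1{15}b_2-\frac1{10}&-\frac1{63}b_4+\frac1{126}\\
W_2&\frac4{15}b_2-\frac2{105}&\frac{20}{63}b_4+\frac4{45}
\end{array}
\]
The last row is the preceding one plus $\frac13b_l+\frac16-\frac3{35}$. The equations $[S_2]_l=\kappa_3[W_2]_l$ give
\[
b_2=-\frac{43}6,\qquad b_4=\frac{43}{11}.
\]

\emph{Step 3: third order.} We have $\Gamma(\kappa_3)=[S_3]_1-\kappa_3[W_3]_1$. Since $e_1=0$, the function $\zeta_3$ drops out, and we omit it. If $[u]_l=u_l[P^2]_l$ for $l=2,4$, then, with $\varsigma=12/2695$,
\[
[Pu]_1=\varsigma\,(11u_2+10u_4),\qquad[\nabla_SP\cdot\nabla_Su]_1=\varsigma\,(88u_2+150u_4).
\]
Using the table, we obtain
\begin{align*}
[v_3]_1&=\varsigma\,(55b_2+70b_4+60),\\
[q_3]_1&=\varsigma\,(-176b_2-300b_4),\\
[S_3]_1&=\varsigma\,(-110b_2-210b_4+153)=\tfrac{3974}{33}\,\varsigma .
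\end{align*}
By \eqref{wl},
\[
a^{-3}w_1=-\tfrac13\big[v_3-P\zeta_2-\tfrac43P^3\big]_1=-\tfrac13\,\varsigma\,(44b_2+60b_4+32).
\]
Therefore
\begin{align*}
[W_3]_1&=a^{-3}w_1+\Big[P\Big(\tfrac13\zeta_2-\tfrac3{35}(\zeta_2+P^2)+a^{-2}(2w_2P_2+4w_4P_4)\Big)\Big]_1\\
&=\varsigma\,\Big(-\tfrac{1408}{105}\,b_2-\tfrac{1144}{63}\,b_4-\tfrac{904}{63}\Big),
\end{align*}
and $\kappa_3[W_3]_1=\frac{212}3\,\varsigma$. We conclude that
\[
\Gamma(\kappa_3)=\Big(\frac{3974}{33}-\frac{212}3\Big)\frac{12}{2695}=\frac{6568}{29645}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, \emph{Traveling wave solutions to combustion models and their singular limits}, SIAM J. Math. Anal. \textbf{16} (1985).

\bibitem{BGH} J. B. van den Berg, V. Guyonne and J. Hulshof, \emph{Flame balls for a free boundary combustion model with radiative transfer}, SIAM J. Appl. Math. \textbf{67} (2006).

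\bibitem{BS} I. Brailovsky and G. I. Sivashinsky, \emph{On stationary and travelling flame balls}, Combust. Flame \textbf{110} (1997).

\bibitem{BHLS} C.-M. Brauner, J. Hulshof, L. Lorenzi and G. I. Sivashinsky, \emph{A fully nonlinear equation for the flame front in a quasi-steady combustion model}, arXiv:0910.5322.

\bibitem{BJR} J. Buckmaster, G. Joulin and P. Ronney, \emph{The structure and stability of nonadiabatic flame balls}, Combust. Flame \textbf{79} (1990); Part II, \textbf{84} (1991).

\bibitem{CGG} P. Coullet, R. E. Goldstein and G. H. Gunaratne, \emph{Parity-breaking transitions of modulated patterns in hydrodynamic systems}, Phys. Rev. Lett. \textbf{63} (1989).

\bibitem{FSLW} E. Fern\'andez-Tarrazo, A. L. S\'anchez, A. Li\~n\'an and F. A. Williams, \emph{Flammability conditions for ultra-lean hydrogen premixed combustion based on flame-ball analyses}, Int. J. Hydrogen Energy \textbf{37} (2012), 1813--1825.

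\bibitem{Gi} V. Giovangigli, \emph{Nonadiabatic plane laminar flames and their singular limits}, SIAM J. Math. Anal. \textbf{21} (1990).

\bibitem{JS} G. Joulin and G. I. Sivashinsky, \emph{On the dynamics of nearly-extinguished non-adiabatic cellular flames}, Combust. Sci. Technol. \textbf{31} (1983).

\bibitem{KMS} L. Kagan, S. Minaev and G. Sivashinsky, \emph{On self-drifting flame balls}, Math. Comput. Simulation \textbf{65} (2004), 511--520.

\bibitem{LRW} C. Lederman, J.-M. Roquejoffre and N. Wolanski, \emph{Mathematical justification of a nonlinear integro-differential equation for the propagation of spherical flames}, Ann. Mat. Pura Appl. \textbf{183} (2004).

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MP} R. H. Martin and M. Pierre, \emph{Nonlinear reaction-diffusion systems}, in: Nonlinear Equations in the Applied Sciences, Academic Press, 1992.

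\bibitem{MKJS} S. Minaev, L. Kagan, G. Joulin and G. Sivashinsky, \emph{On self-drifting flame balls}, Combust. Theory Model. \textbf{5} (2001), 609--622.

\bibitem{Ro} L. Roques, \emph{Study of the premixed flame model with heat losses: the existence of two solutions}, European J. Appl. Math. \textbf{16} (2005).

\bibitem{S77} G. I. Sivashinsky, \emph{Diffusional-thermal theory of cellular flames}, Combust. Sci. Technol. \textbf{15} (1977).

\bibitem{Sp} D. B. Spalding, \emph{A theory of inflammability limits and flame-quenching}, Proc. Roy. Soc. London A \textbf{240} (1957).

\bibitem{WG} F. A. Williams and J. F. Grcar, \emph{A hypothetical burning-velocity formula for very lean hydrogen--air mixtures}, Proc. Combust. Inst. \textbf{32} (2009).

\bibitem{ZBLM} Ya. B. Zeldovich, G. I. Barenblatt, V. B. Librovich and G. M. Makhviladze, \emph{The Mathematical Theory of Combustion and Explosions}, Consultants Bureau, New York, 1985.

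\end{thebibliography}

\end{document}
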